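\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
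\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Pal}{\mathsf{Pal}}
\newcommand{\pZ}{{}_pZ}
\newcommand{\pP}{{}_pP}
\newcommand{\pl}{{}_p\ell}

\title{Parity modules of matroids under deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braden, Huh, Matherne, Proudfoot and Wang asked whether the local
$h$-polynomials of matroids remain unimodal in positive characteristic.
We show that the answer is no for every prime, already when one element is
deleted from a matroid of rank four. In characteristic zero, the formula of
Braden and Vysogorets forces the polynomial of a one-element deletion to be a
monomial. We prove that in odd characteristic it can be any palindromic
polynomial with nonnegative integer coefficients, up to a power of the
variable. In characteristic two there is exactly one further constraint: the
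sum of the coefficients is even.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{Par}, Braden, Huh, Matherne, Proudfoot and Wang attached to a matroid
$M$ and a field of characteristic $p$ a graded module $\cE(M)$, the
\textbf{parity module}. For $p=0$ it is the intersection cohomology module of
\cite{SHT}, and its Poincar\'e polynomial is the $Z$-polynomial of \cite{PXY}.
For $p>0$ its Poincar\'e polynomial $\pZ_M(t)$ is a new invariant. If $N$ is a
restriction of $M$, then $\cE(M)$ splits into shifted parity modules of
localizations of $N$, and the graded multiplicity of the one-dimensional summand
is the \textbf{local $h$-polynomial} $\pl_{N\subset M}(t)$. It is palindromic
for all $p$, and it is unimodal for $p=0$ by a relative hard Lefschetz theorem.
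Section~1.4 of \cite{Par} asks whether it is also unimodal for $p>0$.

We answer this question by studying the deletion of a single element. Let $e$ be
an element of a simple matroid $M$ which is not a coloop, and abbreviate
$\pl_{M\ssm e\subset M}$ to $\pl_{M,e}$. Then
\begin{equation}\label{eq:intro}
\pZ_M(t)=\pZ_{M\ssm e}(t)+\sum_{F\in S}\pl_{M_F,e}(t)\,\pZ_{M^F}(t),
\end{equation}
where $S$ consists of the flats $F$ such that $e\notin F$ and $F\cup e$ is a
flat, and $M_F$ and $M^F$ are the contraction and the localization. For $p=0$
this is the deletion formula of Braden and Vysogorets
\cite[Theorem 2.8]{BV}, in which
\[{}_0\ell_{M,e}(t)=\tau(M_e)\,t^{(\rk M)/2}.\]
Here $\tau$ is the coefficient of $t^{(\rk-1)/2}$ in the Kazhdan--Lusztig
polynomial, and is zero in even rank. The fact that these multiplicities are
monomials underlies the proof in \cite{FMSV} that $Z$-polynomials are
$\gamma$-positive.

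Our main result, Theorem~\ref{thm:main}, determines the possible shapes of
$\pl_{M,e}(t)$ for $p>0$. Let $f$ be a nonzero palindromic polynomial with
nonnegative integer coefficients. Then
\[\pl_{M,e}(t)=t^rf(t)\quad\text{for some $M$, $e$ and $r$}\]
if and only if $p$ is odd or $f(1)$ is even. In particular, unimodality fails
for every prime. The simplest examples are affine geometries: if $M$ is the
rank $d$ affine geometry over $\F_q$ and $p$ divides $q-1$, then
\[\pl_{M,e}(t)=t+t^{d-1}.\]
This is not unimodal for $d\ge4$, and there are no counterexamples of smaller
rank. The same authors also ask whether $\pZ_M(t)$ is unimodal
\cite[Remark 1.8]{Par}. We do not settle that question. Our theorem does show
that it cannot be proved term by term from \eqref{eq:intro}.

We follow the method of \cite{BV}: regard the object attached to $M$ as an
object attached to a deletion of $M$, observe that few flats can support a
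summand, and read off the multiplicities from stalks. We start at a projective
geometry, and delete sets of points for which only the empty flat contributes.
Cheng and Liu \cite{CL} deleted points from projective geometries to produce
non-unimodal Kazhdan--Lusztig polynomials in characteristic zero. Inclusions
into projective geometries also appear in \cite[Sections 1.4 and 1.5]{Par},
where Example~1.24 observes that for odd $q$ the affine and projective
geometries have the same linear coefficient of ${}_2Z$. The additional
ingredient here is that, when $q\equiv1\pmod p$, the matrix which records
complementary subspaces of $\F_q^d$ is its own inverse modulo $p$. This turns
local $h$-polynomials into ranks of adjacency matrices of graphs, which we are
free to choose.

%--------------------------------------------------------------------------
\subsection{Motivation from algebraic geometry}
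%--------------------------------------------------------------------------

No later argument depends on this subsection. A realization of $M$ over $\C$
gives a projective variety $Y$ in a product of projective lines, and $\cE(M)$ is
the hypercohomology of the parity sheaf of $Y$ in the sense of \cite{JMW}; see
\cite[Theorem C]{Par}. Deleting $e$ corresponds to a map $Y\to Y'$ whose fibers
are points, except over the strata indexed by $S$, where they are projective
lines. With rational coefficients the parity sheaf is the intersection complex.
The degree bounds on its stalks, combined with duality, leave only one degree
in which a summand of the direct image can sit. This is the explanation given
in \cite{BV} for the monomials above.

In characteristic $p$ the direct image still decomposes, but the degree bounds
are lost. That parity sheaves need not be perverse is known for flag varieties
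\cite{McN}. Our theorem says that for matroids essentially nothing replaces the
bounds, even though the fibers stay one-dimensional. In spirit it resembles
Polo's theorem \cite{Polo} that Kazhdan--Lusztig polynomials of symmetric groups
are arbitrary. Our matroids are realized over finite fields, however, and we do
not know whether unimodality can fail for matroids realizable over $\C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The realization theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%--------------------------------------------------------------------------
\subsection{Matroid terminology}
%--------------------------------------------------------------------------

All matroids are finite and simple, and we use the same letter for a matroid and
its ground set. The lattice of flats is $L(M)$, with least element $\emptyset$
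and greatest element $\hat1$. For a flat $F$, the \textbf{localization} $M^F$
has lattice of flats $[\emptyset,F]$, and the \textbf{contraction} $M_F$, which
we always simplify, has lattice of flats $[F,\hat1]$.

A \textbf{restriction} $N\subset M$ is obtained by deleting any set of elements.
Sending a flat $F$ of $N$ to its closure $\bar F$ in $M$ gives a rank-preserving
inclusion $L(N)\to L(M)$, and $N_F$ is then a restriction of $M_{\bar F}$.

We write $\Pal(n)$ for the set of $f\in\Z[t]$ satisfying $f(t)=t^nf(t^{-1})$.

%--------------------------------------------------------------------------
\subsection{Parity modules}
%--------------------------------------------------------------------------

Let $\kk=\F_p$, or $\kk=\Q$ if $p=0$. The \textbf{graded M\"obius algebra}
$H(M)$ has a $\kk$-basis $\{y_F\}_{F\in L(M)}$, with $y_F$ in degree $\rk F$.
The product $y_Fy_G$ is $y_{F\vee G}$ if $\rk(F\vee G)=\rk F+\rk G$, and is zero
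otherwise. It is generated by the elements $y_i$ for $i\in M$, which satisfy
$y_i^2=0$. If $N\subset M$, then $H(N)$ is a subalgebra of $H(M)$. For a flat
$F$, we view $H(M^F)$ as the quotient of $H(M)$ by all $y_G$ with $G\not\le F$.
Modules are always graded and finite-dimensional.

For an $H(M)$-module $X$ and an upper set $\Sigma\subset L(M)$, let
$\Ann_\Sigma$ be the submodule of $X$ killed by all $y_F$ with $F\in\Sigma$, and
let $\Span_\Sigma=\sum_{F\in\Sigma}y_FX$. The module $X$ is \textbf{pure} if
\[\Ann_{\Sigma}+\Ann_{\Sigma'}=\Ann_{\Sigma\cap\Sigma'}\quad\text{and}\quad
\Span_\Sigma\cap\Span_{\Sigma'}=\Span_{\Sigma\cap\Sigma'}\]
for all upper sets $\Sigma$, $\Sigma'$. We use this notion only through the
following results.

\begin{theorem}[{\cite[Theorems A, B, D and 1.11]{Par}}]\label{thm:parity}\
\begin{enumerate}
\item[(a)] Up to isomorphism there is a unique indecomposable pure $H(M)$-module
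$\cE(M)$ containing an element $x$ of degree zero with $y_{\hat1}x\ne0$. Its
degree zero part is spanned by $x$.
\item[(b)] Every pure $H(M)$-module is a direct sum of shifts of the modules
$\cE(M^F)$ with $F\in L(M)$.
\item[(c)] If $L(M)$ is the lattice of all subspaces of a vector space over
$\F_q$, and $p$ does not divide $q$, then $\cE(M)\cong H(M)$.
\end{enumerate}
\end{theorem}

The Poincar\'e polynomial of $\cE(M)$ is $\pZ_M(t)$. The Poincar\'e polynomial
of $\cE(M)/\sum_iy_i\cE(M)$ is the $p$-Kazhdan--Lusztig polynomial $\pP_M(t)$.

%--------------------------------------------------------------------------
\subsection{The local $h$-polynomial}
%--------------------------------------------------------------------------

\begin{definition}
For an $H(N)$-module $X$, put
\[\mm_NX=\sum_{i\in N}y_iX,\qquad
\soc_NX=\{x\in X\mid y_ix=0\text{ for all }i\in N\},\]
and let $\cL_N(X)$ be the image of $\soc_NX$ in $X/\mm_NX$. For $N\subset M$,
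the \textbf{local $h$-polynomial} $\pl_{N\subset M}(t)$ is the Poincar\'e
polynomial of $\cL_N(\cE(M))$.
\end{definition}

Clearly $\cL_N$ commutes with direct sums, and $\cL_N(X)=X$ if every $y_i$ acts
on $X$ by zero.

\begin{lemma}\label{lem:vanishing}
If $F$ is a nonempty flat of $M$, then $\cL_M(\cE(M^F))=0$.
\end{lemma}
\begin{proof}
Put $X=\cE(M^F)$, and suppose that $x\in\soc_MX$ is homogeneous and not in
$\mm_MX$. Choose a graded complement to $\kk x$ which contains $\mm_MX$. Both
$\kk x$ and this complement are submodules. As $X$ is indecomposable, $X=\kk x$.
This is impossible, because $y_F$ acts nontrivially on $X$.
\end{proof}

\begin{theorem}[{\cite[Theorems 1.16 and 1.20]{Par}}]\label{thm:decomposition}
For any $N\subset M$ there is an isomorphism of $H(N)$-modules
\[\cE(M)\cong\bigoplus_{F\in L(N)}\cL_{N_F}(\cE(M_{\bar F}))\otimes\cE(N^F),\]
where $H(N)$ acts on the second factors. Moreover
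$\pl_{N\subset M}(t)\in\Pal(\rk M)$.
\end{theorem}

Formula \eqref{eq:intro} is the case $N=M\ssm e$ of this decomposition. Indeed,
the greatest flat of $N$ contributes $\pZ_{M\ssm e}(t)$. If $F$ is a proper flat
of $N$ which is not in $S$, then either $e\in\bar F$, or $e$ becomes parallel to
another element when $F$ is contracted. In both cases $N_F=M_{\bar F}$, and the
summand vanishes by Lemma~\ref{lem:vanishing}.

%--------------------------------------------------------------------------
\subsection{Statement of the theorem}
%--------------------------------------------------------------------------

From now on $p$ is a prime.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item[(a)] Let $f\in\Pal(n)$ be nonzero with nonnegative coefficients, and
suppose that $p$ is odd or $f(1)$ is even. For every $r>\binom{f(1)+2}{2}$ there
are a simple matroid $M$ of rank $n+2r$, realizable over a finite field, and an
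element $e$ which is not a coloop, such that
\[\pl_{M,e}(t)=\pZ_M(t)-\pZ_{M\ssm e}(t)=t^rf(t).\]
\item[(b)] If $M$ has positive rank, then ${}_2\ell_{N\subset M}(1)$ is even for
every restriction $N$ of $M$. In particular ${}_2Z_M(1)$ is even.
\end{enumerate}
\end{theorem}

\begin{example}
The difference between the two parts is already visible in rank two. By
\cite[Proposition 1.9]{Par}, a line with $m\ge2$ points has
$\pZ(t)=1+(m+\epsilon_m)t+t^2$, where $\epsilon_m=1$ if $m\equiv1\pmod p$ and
$\epsilon_m=0$ otherwise. For $m\ge3$ we have $S=\{\emptyset\}$, so
\eqref{eq:intro} gives
\[\pl_{M,e}(t)=(1+\epsilon_m-\epsilon_{m-1})\,t.\]
For odd $p$ the values $0$, $t$ and $2t$ all occur. For $p=2$ only $0$ and $2t$
do.
\end{example}

%--------------------------------------------------------------------------
\subsection{Complementary subspaces}
%--------------------------------------------------------------------------

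Fix a prime power $q\equiv1\pmod p$ and a vector space $V$ of dimension $d$ over
$\F_q$. Let $H(V)$ be the graded M\"obius algebra of the projective geometry
$\PP(V)$. It has a basis $\{y_U\}$ indexed by the subspaces of $V$, and its
Poincar\'e polynomial is the sum of Gaussian binomial coefficients
\[G_d(t)=\sum_{j=0}^d\binom dj_{\!q}t^j.\]
By Theorem~\ref{thm:parity}(c) it is the parity module of $\PP(V)$.

For $a,b\in H(V)$, let $\langle a,b\rangle$ be the coefficient of $y_V$ in $ab$.
Thus $\langle y_U,y_W\rangle$ is $1$ if $U\oplus W=V$, and is $0$ otherwise. For
a subspace $W$, define
\[z_W=\sum_{U\,:\;U\oplus W=V}y_U.\]

\begin{lemma}\label{lem:dual}
We have $\langle z_W,y_{W'}\rangle=\delta_{W,W'}$. In particular the pairing is
nondegenerate, and $\{z_W\}$ is the basis dual to $\{y_W\}$.
\end{lemma}
\begin{proof}
The left side is the number of common complements of $W$ and $W'$, modulo $p$.
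There are none unless $\dim W=\dim W'$. If $W=W'$, the number is a power of $q$,
which is $1$ in $\kk$.

Suppose that $W\ne W'$ have the same dimension. Write $W=(W\cap W')\oplus A$,
so that $A\neq0$, and choose a complement $B$ to $A$ in $V$ which contains $W'$.
Let $\lambda\in\F_q^\times$ act on $V$ by scaling $A$ and fixing $B$ pointwise.
This preserves $W$ and $W'$, so it permutes their common complements. If a
common complement $U$ is preserved by some $\lambda\ne1$, then
$U=(U\cap A)\oplus(U\cap B)$. Since $U\cap A\subset U\cap W=0$, we get
$U\subset B$, and then $U+W'\subset B\ne V$, a contradiction. So the action is
free, and the number of common complements is divisible by $q-1$.
\end{proof}

Now let $M$ be a set of points spanning $\PP(V)$, regarded as a matroid. For a
subspace $U$, we write $U\cap M$ for the set of points of $M$ in $U$, which is a
flat. Given a flat $F$ and an integer $j$, define a matrix $C_F^j$ over $\kk$ as
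follows. Its rows are indexed by the subspaces $U$ with $U\cap M=F$ and
$\dim U=\rk F+j$. Its columns are indexed by the subspaces $W$ with $W\cap M=F$
and $\dim W=d-j$. The $(U,W)$ entry is $1$ if $U+W=V$, and $0$ otherwise.

\begin{proposition}\label{prop:rank}
There is an isomorphism of $H(M)$-modules
\[H(V)\cong\bigoplus_{F\in L(M)}R_F\otimes\cE(M^F),\]
where the degree $j$ part of the vector space $R_F$ has dimension $\rank C_F^j$.
Furthermore $R_\emptyset\cong\cL_M(H(V))$, and $R_{\hat1}$ is $\kk$ in degree
zero.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:decomposition} to $M\subset\PP(V)$. We first compute
$R_\emptyset=\cL_M(H(V))$. The subspace $\mm_MH(V)$ is spanned by the $y_U$ with
$U\cap M\neq\emptyset$, so the quotient $H(V)/\mm_MH(V)$ has a basis consisting
of the $y_U$ with $U\cap M=\emptyset$. Since the pairing is nondegenerate and
$\langle y_ia,b\rangle=\langle a,y_ib\rangle$, the socle $\soc_MH(V)$ is the
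orthogonal complement of $\mm_MH(V)$. By Lemma~\ref{lem:dual} it has a basis
consisting of the $z_W$ with $W\cap M=\emptyset$. The element $z_W$ has degree
$j=d-\dim W$, and its image in the quotient is the column of $C^j_\emptyset$
indexed by $W$. This proves the claim for $F=\emptyset$.

For a general flat $F$, let $\bar V$ be the quotient of $V$ by the span of $F$.
The contraction $M_F$ is the image of $M\ssm F$ in $\PP(\bar V)$, and the
multiplicity space in Theorem~\ref{thm:decomposition} is
$R_F=\cL_{M_F}(H(\bar V))$. The subspaces of $\bar V$ which miss $M_F$
correspond to the subspaces $U$ of $V$ with $U\cap M=F$. So the case already
proved, applied to $\bar V$, gives the matrices $C_F^j$. For $F=\hat1$ we have
$\bar V=0$.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Deleting a family of subspaces}
%--------------------------------------------------------------------------

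We next arrange for the matrices $C^j_F$ to vanish at all proper nonempty flats,
and to be prescribed at the empty flat.

\begin{definition}
Let $\Gamma$ be a finite simple graph. A \textbf{realization} of $\Gamma$ in $V$
is a family of subspaces $X_v$, indexed by the vertices, such that
\begin{itemize}
\item $X_u\oplus X_v=V$ if $u$ and $v$ are adjacent, and
\item $X_u+X_v\ne V$ otherwise, including when $u=v$.
\end{itemize}
Given a realization, let $A^j$ be the submatrix of the adjacency matrix of
$\Gamma$ whose rows are the vertices $u$ with $\dim X_u=j$ and whose columns are
the vertices $v$ with $\dim X_v=d-j$. Taking ranks over $\kk$, put
\[\rho_\Gamma(t)=\sum_j(\rank A^j)\,t^j.\]
\end{definition}

A realization of $\Gamma$ restricts to a realization of the graph $\Gamma-I$
obtained by removing a set $I$ of vertices. For the empty graph we have
$\rho=0$.

\begin{proposition}\label{prop:graph}
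Let $\{X_v\}$ be a realization of a nonempty graph $\Gamma$ with fewer than $q$
vertices, and let $N$ be the set of points of $\PP(V)$ which lie in no $X_v$.
\begin{enumerate}
\item[(a)] The set $N$ spans $V$, and $\pZ_N(t)=G_d(t)-\rho_\Gamma(t)$.
\item[(b)] Let $e$ be a point not in $N$, and put $I=\{v\mid e\subset X_v\}$ and
$M=N\cup e$. Then there is an isomorphism of $H(M)$-modules
$H(V)\cong\cE(M)\oplus R$, where all $y_i$ act on $R$ by zero and $R$ has
Poincar\'e polynomial $\rho_{\Gamma-I}(t)$. Moreover
\[\pl_{M,e}(t)=\pZ_M(t)-\pZ_N(t)=\rho_\Gamma(t)-\rho_{\Gamma-I}(t).\]
\end{enumerate}
\end{proposition}
\begin{proof}
We start with two observations.

(1) \emph{A subspace $U$ which is contained in no $X_v$ is spanned by
$U\cap N$.} Otherwise $U$ is the union of the span of $U\cap N$ and the
subspaces $U\cap X_v$. These are at most $q$ proper subspaces. With
$m=\dim U\ge1$, they contain at most $q(q^{m-1}-1)+1<q^m$ vectors, a
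contradiction. In particular $N$ spans $V$.

(2) \emph{If $U\subset X_u$ and $W\subset X_v$ satisfy $U+W=V$, then $u$ and $v$
are adjacent, $U=X_u$ and $W=X_v$.} Indeed $X_u+X_v=V$, so the vertices are
adjacent and this sum is direct.

Now apply Proposition~\ref{prop:rank} to $N$. Let $F$ be a proper nonempty flat.
A subspace $U$ with $U\cap N=F$ is contained in no $X_v$, so by (1) it is the
span of $F$, which is not $V$. Hence every $C^j_F$ is zero. The subspaces with
$U\cap N=\emptyset$ are, by (1), exactly those contained in some $X_v$. By (2),
the nonzero entries of $C_\emptyset^j$ occur at the pairs $(X_u,X_v)$ with $u$
and $v$ adjacent. So $C_\emptyset^j$ and $A^j$ differ only by zero rows and
columns, and by repeated rows and columns if some of the $X_v$ coincide. They
therefore have the same rank. Thus $\cL_N(H(V))$ has Poincar\'e polynomial
$\rho_\Gamma(t)$, and (a) follows.

Next apply Proposition~\ref{prop:rank} to $M$. If $F$ is a proper flat other
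than $\emptyset$ and $\{e\}$, then $F$ meets $N$, and as before the only
subspace with $U\cap M=F$ is the span of $F$. If $U\cap M=\{e\}$, then by (1)
$U$ is contained in some $X_v$, and necessarily $v\in I$. No two vertices of $I$
are adjacent, since their subspaces share the point $e$. So by (2) no two such
subspaces $U$ span $V$. Hence $C_F^j=0$ for all proper nonempty flats $F$.
Finally, $U\cap M=\emptyset$ if and only if $U$ is contained in some $X_v$ and
does not contain $e$. By (2), the nonzero entries of $C^j_\emptyset$ now occur
at the pairs $(X_u,X_v)$ with $u$ and $v$ adjacent in $\Gamma-I$. This gives
$H(V)\cong\cE(M)\oplus R$ with $R$ as stated, and so
$\pZ_M(t)=G_d(t)-\rho_{\Gamma-I}(t)$.

Restrict this isomorphism to $H(N)$ and apply $\cL_N$. We get
\[\cL_N(H(V))\cong\cL_N(\cE(M))\oplus R,\]
and hence $\rho_\Gamma(t)=\pl_{M,e}(t)+\rho_{\Gamma-I}(t)$.
\end{proof}

Every graph has realizations, with considerable freedom in the dimensions.

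\begin{lemma}\label{lem:realize}
Let $\Gamma$ have $m$ vertices, labelled by integers $0\le a(v)\le n$ such that
$a(u)+a(v)=n$ whenever $u$ and $v$ are adjacent. Let $I$ be a nonempty
independent set of vertices. If $r>\binom m2$ and $q>(n+1)m$, then $\Gamma$ has
a realization in a space $V$ of dimension $n+2r$ with $\dim X_v=a(v)+r$, and
there is a point $e$ such that $I=\{v\mid e\subset X_v\}$.
\end{lemma}
\begin{proof}
For each vertex $v$ choose a set of $a(v)$ scalars in $\F_q$, with disjoint sets
for different vertices. Let $Y_v\subset\F_q^n$ be spanned by the vectors
$(1,\lambda,\dots,\lambda^{n-1})$, where $\lambda$ runs over the set chosen for
$v$. By the Vandermonde determinant, $\dim Y_v=a(v)$, and
$Y_u\oplus Y_v=\F_q^n$ when $u$ and $v$ are adjacent.

Use the $q+1$ lines through the origin in $\F_q^2$ as colors, and choose proper
colorings $c_1,\dots,c_r$ of $\Gamma$ as follows. The coloring $c_1$ gives all
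vertices of $I$ one color, and gives the remaining vertices distinct other
colors. For each pair of distinct nonadjacent vertices, one of $c_2,\dots,c_r$
gives these two vertices the same color, and gives the remaining vertices
distinct other colors. Any colorings left over are taken equal to $c_1$. Put
\[V=\F_q^n\oplus(\F_q^2)^{\oplus r},\qquad
X_v=Y_v\oplus c_1(v)\oplus\dots\oplus c_r(v).\]
If $u$ and $v$ are adjacent, then $X_u$ and $X_v$ are complementary in every
block. If they are not, or if $u=v$, then $c_i(u)=c_i(v)$ for some $i$, and
$X_u+X_v$ does not contain the $i$th copy of $\F_q^2$. Take $e$ to be the line
in the first copy of $\F_q^2$ which is the common color of the vertices of $I$.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:main}, first part}
%--------------------------------------------------------------------------

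Write $f=\sum_if_it^i$. Let $\Gamma$ be the disjoint union of the following
labelled graphs:
\begin{itemize}
\item for each $i<n/2$, $f_i$ edges with endpoints labelled $i$ and $n-i$;
\item if $n$ is even, $\lfloor f_{n/2}/2\rfloor$ edges with both endpoints
labelled $n/2$;
\item if $n$ is even and $f_{n/2}$ is odd, one triangle with all vertices
labelled $n/2$.
\end{itemize}
The triangle is present exactly when $f(1)$ is odd, in which case $p$ is odd.
The number $m$ of vertices is at most $f(1)+2$. Let $I$ consist of one vertex
from each component.

Choose a prime power $q>(n+1)m$ with $q\equiv1\pmod p$, for instance a large
power of $s^{p-1}$ for a prime $s\ne p$. Take the realization and the point $e$
given by Lemma~\ref{lem:realize}, and let $M=N\cup e$ be as in
Proposition~\ref{prop:graph}. Since $N$ spans $V$, the matroid $M$ has rank
$n+2r$ and $e$ is not a coloop.

The difference $\rho_\Gamma-\rho_{\Gamma-I}$ is a sum over the components of
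$\Gamma$. An edge with labels $i$ and $n-i$ contributes $t^r(t^i+t^{n-i})$ to
$\rho_\Gamma$. It leaves an isolated vertex in $\Gamma-I$, which contributes
nothing. The adjacency matrix of a triangle has determinant $2$, which is
nonzero in $\kk$ when the triangle is present. So the triangle contributes
$3t^{r+n/2}$ to $\rho_\Gamma$, and the edge it leaves behind contributes
$2t^{r+n/2}$ to $\rho_{\Gamma-I}$. Altogether
\[\rho_\Gamma(t)-\rho_{\Gamma-I}(t)=t^rf(t),\]
and Proposition~\ref{prop:graph}(b) completes the proof. \qed

%--------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:main}, second part}
%--------------------------------------------------------------------------

In this subsection $\kk=\F_2$. We use the classical notion of the characteristic
element of a bilinear form, familiar in topology as the Wu class.

\begin{lemma}\label{lem:wu}
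Let $X$ be an $H(M)$-module with a nondegenerate symmetric bilinear form such
that $\langle y_ia,b\rangle=\langle a,y_ib\rangle$ for all $i\in M$. Then
$\dim X\equiv\dim\cL_M(X)\pmod2$.
\end{lemma}
\begin{proof}
Over $\F_2$ the function $x\mapsto\langle x,x\rangle$ is linear, so there is a
unique $w\in X$ with $\langle w,x\rangle=\langle x,x\rangle$ for all $x$. The
space $X$ is an orthogonal sum of nondegenerate lines and alternating planes,
and $w$ is the sum of the generators of the lines. Therefore
$\langle w,w\rangle\equiv\dim X\pmod2$.

For any $a\in X$ and $i\in M$ we have
\[\langle w,y_ia\rangle=\langle y_ia,y_ia\rangle=\langle a,y_i^2a\rangle=0.\]
So $w$ lies in $(\mm_MX)^\perp=\soc_MX$. The radical of the form on $\soc_MX$ is
$\soc_MX\cap\mm_MX$, so $\cL_M(X)$ inherits a nondegenerate symmetric form. Its
characteristic element is the image of $w$. By the first paragraph,
$\dim\cL_M(X)\equiv\langle w,w\rangle\pmod2$ as well.
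\end{proof}

We apply the lemma to the augmented Chow ring $\CH(M)$ of \cite{Semi}, with
coefficients in $\F_2$. This is a commutative graded algebra, living in degrees
$0$ to $\rk M$, with degree zero part $\F_2$. It contains $H(M)$ and is a pure
$H(M)$-module \cite[Example 1.6 and Proposition 1.10]{Par}. Its Poincar\'e
pairing $\langle a,b\rangle=\deg(ab)$ is unimodular over $\Z$ \cite{L}, and so
is nondegenerate over $\F_2$.

We first show by induction on the rank that $\dim\cE(M)$ is even when
$\rk M>0$. By Theorem~\ref{thm:parity}(b) we can write
\[\CH(M)\cong\bigoplus_{F\in L(M)}W_F\otimes\cE(M^F)\]
for some graded vector spaces $W_F$. The space $y_{\hat1}\CH(M)$ is
one-dimensional, and $y_{\hat1}$ acts nontrivially on $\cE(M^F)$ exactly when
$F=\hat1$. Hence $\dim W_{\hat1}=1$. By Lemma~\ref{lem:vanishing} we have
$W_\emptyset\cong\cL_M(\CH(M))$. Therefore
\[\dim\cE(M)=\bigl(\dim\CH(M)-\dim\cL_M(\CH(M))\bigr)
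-\sum_{\emptyset<F<\hat1}\dim W_F\cdot\dim\cE(M^F).\]
The term in parentheses is even by Lemma~\ref{lem:wu}, and the sum is even by
induction.

Now take dimensions in Theorem~\ref{thm:decomposition}. The left side is even,
and so is the summand of every nonempty flat of $N$. The remaining summand has
dimension ${}_2\ell_{N\subset M}(1)$, which must therefore be even. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%--------------------------------------------------------------------------
\subsection{Affine geometries}
%--------------------------------------------------------------------------

The matroids produced by Lemma~\ref{lem:realize} have large rank. To disprove
unimodality, much smaller ones suffice. The \textbf{affine geometry} of rank $d$
over $\F_q$ is the complement of a hyperplane in $\PP(\F_q^d)$.

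\begin{theorem}\label{thm:affine}
Let $M$ be the affine geometry of rank $d\ge2$ over $\F_q$, where
$q\equiv1\pmod p$. Then $\pZ_M(t)=G_d(t)$, and for every $e\in M$ we have
\[\pl_{M,e}(t)=t+t^{d-1}.\]
\end{theorem}
\begin{proof}
The point $e$ and the missing hyperplane form a realization of the graph
$\Gamma$ consisting of one edge. It has fewer than $q$ vertices, since $q\ge3$.
We have $\rho_\Gamma(t)=t+t^{d-1}$, and $\Gamma-I$ is a single vertex. Now apply
Proposition~\ref{prop:graph}(b).
\end{proof}

The summand in degree one can be seen directly. The element $z=\sum_{i\in M}y_i$
is killed by every $y_i$ with $i\in M$, because each line through $i$ has
$q-1\equiv0$ other points of $M$. Over $H(M)$ it lies in $\mm_M\cE(M)$, so it
does not split off. Over $H(M\ssm e)$ it is congruent to the generator $y_e$,
and it does.

\begin{example}
Take $p=2$, $q=3$ and $d=4$, so that $M$ has $27$ elements. Then
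\begin{align*}
{}_2Z_M(t)&=1+40t+130t^2+40t^3+t^4,\\
{}_2Z_{M\ssm e}(t)&=1+39t+130t^2+39t^3+t^4.
\end{align*}
The linear coefficients agree with \cite[Proposition 1.9]{Par}, which counts the
$39$ planes in both cases, together with the empty flat in the first. The
quotient $H(V)/\mm_MH(V)$ has a basis indexed by the subspaces of the missing
hyperplane. Deleting $e$ adds $y_e$ to this basis, and then the two
one-dimensional summands must be removed. So
\[{}_2P_M(t)=1+13t+13t^2+t^3,\qquad{}_2P_{M\ssm e}(t)=1+13t+13t^2.\]
In characteristic zero the local $h$-polynomial of this deletion vanishes,
because $M_e$ is a projective plane and so $\tau(M_e)=0$.
\end{example}

\begin{corollary}
For every prime $p$, the smallest rank of a matroid $M$ having a restriction $N$
for which $\pl_{N\subset M}(t)$ is not unimodal is four.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:affine} gives $t+t^3$ in rank four. Suppose that
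$1\le\rk M\le3$, the case of rank zero being trivial. The polynomial
$\pl_{N\subset M}(t)$ lies in $\Pal(\rk M)$, so it is unimodal provided that its
constant coefficient is at most its linear coefficient. Let $x$ span the degree
zero part of $\cE(M)$. Since $y_{\hat1}x\ne0$, we have $y_ix\ne0$ for every
$i\in M$. If $N$ is nonempty, this shows that the constant coefficient is zero.
If $N$ is empty, then the polynomial is $\pZ_M(t)$, whose constant coefficient
is $1$ and whose linear coefficient is positive.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Ranks of graphs}
%--------------------------------------------------------------------------

The authors of \cite{Par} point out in their Section~1.2 that they know no
purely combinatorial algorithm for $\pZ_M(t)$ beyond its linear term. Our last
application shows that any such algorithm would have to account for the ranks
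modulo $p$ of all adjacency matrices.

\begin{corollary}
Let $\Gamma$ be a simple graph with $m\ge1$ vertices and adjacency matrix $A$.
For every $r>\binom m2$ and every prime power $q>m$ with $q\equiv1\pmod p$,
there is a matroid $N$ of rank $2r$, realizable over $\F_q$, such that
\[\pZ_N(t)=\sum_{j=0}^{2r}\binom{2r}{j}_{\!q}t^j-(\rank_{\F_p}A)\,t^r.\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:realize} with $n=0$ and with $I$ a single vertex. All the
subspaces $X_v$ have dimension $r$, so $\rho_\Gamma(t)=(\rank_{\F_p}A)\,t^r$.
The result follows from Proposition~\ref{prop:graph}(a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
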